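\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\Htwo{{\mathcal H}_2}
\def\cV{{\mathcal V}}
\def\bA{{\mathbf A}}\def\bB{{\mathbf B}}\def\bC{{\mathbf C}}\def\bD{{\mathbf D}}
\def\bE{{\mathbf E}}\def\bF{{\mathbf F}}\def\bG{{\mathbf G}}\def\bI{{\mathbf I}}
\def\bK{{\mathbf K}}\def\bM{{\mathbf M}}\def\bP{{\mathbf P}}\def\bR{{\mathbf R}}
\def\bS{{\mathbf S}}\def\bV{{\mathbf V}}\def\bX{{\mathbf X}}\def\bY{{\mathbf Y}}
\def\bZ{{\mathbf Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A robust and sharp bound for the number of steps\\ of the iterative rational Krylov algorithm}
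\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many steps the iterative rational Krylov algorithm (IRKA) needs to compute a quasi-optimal reduced model of a symmetric system with one input and one output. Let $r$ be the reduced order and $\kappa$ the condition number of the system matrix. From arbitrary initial shifts, $O(\log^2\kappa\,\log 2r)$ steps of the unmodified algorithm bring the $\Htwo$ error to within a fixed power of $\kappa$ of the global minimum. The computed model is then at least as accurate as every model of order $r-O(\log^2\kappa)$. The constants are absolute, so that the bound is independent of the dimension, of small Hankel singular values and of the gaps between them. A power of $\kappa$ in the error cannot be avoided, and the number of steps is sharp up to a constant factor when $r\ge C\log^3\kappa$. The analysis treats IRKA as a basis-update and Galerkin integrator with infinite step size and uses a new concentration inequality for orthogonal polynomial ensembles.
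\end{abstract}

\section{Introduction}

In $\Htwo$ model reduction, the transfer function $H$ of a large linear system is to be approximated by a rational function of small degree $r$. This is a nonconvex problem, for which the standard method is the iterative rational Krylov algorithm (IRKA) of \cite{GAB}. It projects the system onto a rational Krylov space with $r$ shifts, takes the reflected poles of the projected system as new shifts, and repeats. Good reduced models are usually obtained after a few steps. An explanation of this speed has long been sought; see \cite{FBG,BDG}, and \cite{LS,ADV} for recent accounts.

The closest earlier result is that of \cite{FBG}, where local minimizers are shown to be locally attractive for state-space symmetric systems. It does not bound the size of the basin of attraction or the number of steps, nor does it compare the error with the global minimum. A variant with a line search, which enforces a decrease of the error, is given in \cite{MBDG}. In approximation theory, uniqueness of the critical point is known for sufficiently short spectral intervals \cite{BW}, and the error of best approximants to a fixed function is known asymptotically as $r\to\infty$ \cite{BSW}. We know of no published bound for the number of steps after which IRKA has produced a good model.

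Here we give such a bound for all symmetric systems with a single input and output, which is the class considered in \cite{FBG}. If $\kappa\ge2$ bounds the condition number and $\eps_r$ is the smallest error attainable with order $r$, then the iterates $H_k$ satisfy
\[
\|H-H_k\|\le \kappa^{13/2}\,\eps_r\qquad\text{for all }k\ge C\log^2\kappa\,\log 2r ,
\]
whatever the initial shifts. The initial error can exceed $\eps_r$ by a factor that is exponentially large in $r$. We also show that for $r\ge C\log^3\kappa$ the number of steps cannot be reduced by more than a constant factor.

Our starting point is the integrator of Ceruti and Lubich \cite{CL} for dynamical low-rank approximation, now known as the basis-update and Galerkin (BUG) integrator. It keeps only the range of the solution of a slim matrix equation and then applies a Galerkin method in the new basis. Its error analysis exhibits some accurate matrix whose range lies in the new basis, and shows that the Galerkin step inherits this accuracy. No inverse of a singular value enters this argument. For a Lyapunov equation and infinite step size, the integrator becomes IRKA, and the same argument reduces the error to a scalar function of the shifts.

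What is lost in this limit is the small step size, which in \cite{CL} ensures that little changes during a step. We therefore prove that IRKA soon takes a short step of its own accord. This is done with a potential that decreases geometrically for as long as the steps are long. The main new tool is a concentration inequality that holds for the orthogonal polynomial ensembles of all discrete measures on $[1,\kappa]$, with constants that do not depend on the number of points.

In Section 2 we recall the two algorithms and the description of IRKA by orthogonal polynomials.

In Section 3 we state and prove the robust bound for the number of steps.

In Section 4 we show that this bound is attained.

Matrices are written in boldface. The letters $C$ and $c$ stand for positive absolute constants, whose values may change from one occurrence to the next. All statements refer to exact arithmetic.

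\section{Recap: the BUG integrator and IRKA}

Let $\bA\in\R^{n\times n}$ be symmetric positive definite and $b\in\R^n$. After a rescaling of time, the spectrum of $\bA$ lies in an interval $[1,\kappa]$ with $\kappa\ge2$. We put
\[
L=\log(4\kappa),\qquad \chi=\frac{\kappa+1}{2\sqrt\kappa}\le\sqrt\kappa,\qquad \ell=2\log\chi ,
\]
and note that $cL\le\ell\le L$. For a measure $\nu$ with compact support in $(0,\infty)$ we write $S_\nu(s)=\int d\nu(x)/(s+x)$. The system with matrix $-\bA$, input vector $b$ and output vector $b$ has the transfer function
\[
H(s)=b^\top(s\bI+\bA)^{-1}b=S_\mu(s),
\]
where $\mu$ is the spectral measure of $\bA$ with respect to $b$. We assume that its support has more than $r$ points, since otherwise there is nothing to reduce.

The norm in the Hardy space $\Htwo$ of the right half-plane is given by $\|G\|^2=\frac1{2\pi}\int_\R|G(i\omega)|^2d\omega$. For $x>0$, the inner product of $G$ with $1/(\cdot+x)$ is $G(x)$. Hence, for positive measures $\nu$,
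\begin{equation}\label{eq:hardy}
\sqrt{2x}\,|G(x)|\le\|G\|,\qquad
\|S_\nu\|^2=\iint\frac{d\nu(x)\,d\nu(y)}{x+y},\qquad
\|S_\nu\|\le\int\frac{d\nu(x)}{\sqrt{2x}} .
\end{equation}
We denote by $\eps_r$ the infimum of $\|H-G\|$ over all real rational $G\in\Htwo$ of degree at most $r$.

\subsection{Formulation of the algorithm}

The Gramian $\bP$ solves $\bA\bP+\bP\bA=bb^\top$, and its eigenvalues are the Hankel singular values. It is the steady state of $\dot\bY=bb^\top-\bA\bY-\bY\bA$. We apply the integrator of \cite{CL} to this equation with symmetric initial data, so that its K-step and L-step coincide, and we run each substep to its steady state. A matrix $\bV_k\in\R^{n\times r}$ with orthonormal columns, with $\bA_k=\bV_k^\top\bA\bV_k$ and $b_k=\bV_k^\top b$, is then updated as follows.

\begin{enumerate}
\item \textbf{Basis update}: Solve the $n\times r$ equation
\[
\bA\bK+\bK\bA_k=b\,b_k^\top ,
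\]
factorize $\bK=\bV_{k+1}\bR$ by QR, and discard $\bR$.
\item \textbf{Galerkin step}: Form $\bA_{k+1}$ and $b_{k+1}$. The new core matrix solves
\[
\bA_{k+1}\bS+\bS\bA_{k+1}=b_{k+1}b_{k+1}^\top .
\]
\end{enumerate}
The reduced model is $H_k(s)=b_k^\top(s\bI+\bA_k)^{-1}b_k$. This is IRKA in its well-known formulation by Sylvester equations; see, e.g., \cite{MBDG}. The core matrix is needed only in the analysis.

\subsection{Shifts and orthogonal polynomials}

For an unordered tuple of shifts $\sigma\in[1,\kappa]^r$, with repetitions allowed, let
\[
\phi_\sigma(x)=\prod_{j}(x+\sigma_j),\qquad q_\sigma(x)=\prod_j(x-\sigma_j),\qquad
\beta_\sigma=\frac{q_\sigma}{\phi_\sigma},\qquad w_\sigma=\frac{\mu}{\phi_\sigma^2}.
\]
The map $p\mapsto p(\bA)\phi_\sigma(\bA)^{-1}b$ is an isometry from $L^2(w_\sigma)$ into $\R^n$. It takes $\phi_\sigma$ to $b$ and turns multiplication by $x$ into $\bA$. The polynomials of degree less than $r$ are mapped onto the rational Krylov space $\cV_\sigma$.

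The Ritz values of $\bA$ in $\cV_\sigma$ are therefore the zeros $\theta_1,\dots,\theta_r$ of the $r$th orthogonal polynomial of $w_\sigma$. They are simple and lie in $(1,\kappa)$. We write $\theta=T(\sigma)$, so that
\begin{equation}\label{eq:orth}
\int p\,q_\theta\,dw_\sigma=0\qquad\text{for }\deg p<r .
\end{equation}
The Ritz vectors correspond to the Lagrange polynomials for the nodes $\theta_j$, whose squared norms are the Gauss weights $\omega_j$ of $w_\sigma$. The projection of $b$ corresponds to $\phi_\sigma-q_\theta$. The Galerkin model in $\cV_\sigma$ is thus
\begin{equation}\label{eq:gauss}
H_\sigma(s)=\sum_{j=1}^r\frac{\omega_j\,\phi_\sigma(\theta_j)^2}{s+\theta_j}.
\end{equation}
All residues are positive. If $\bV_k$ spans $\cV_\sigma$, it follows that $\bK$ maps the eigenvectors of $\bA_k$ to nonzero multiples of $(\bA+\theta_j\bI)^{-1}b$, and so $\bV_{k+1}$ spans $\cV_\theta$. With initial shifts $\sigma^0$, the algorithm reads
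\[
\sigma^{k+1}=T(\sigma^k),\qquad H_k=H_{\sigma^k}.
\]
We take $\sigma^0\in[1,\kappa]^r$. Any other shifts in the open right half-plane that are closed under conjugation are mapped into this set by one step, since $\phi_\sigma$ is still positive on $[1,\kappa]$.

The following facts are classical (cf.~\cite{BW,BSW}), and we include the short proof. With $H_\sigma$ defined by \eqref{eq:gauss}, they also hold when $\mu$ has infinite support.

\begin{lemma}\label{lem:classical}
{\rm (a)} With $\theta=T(\sigma)$ and $\nu=q_\theta^2w_\sigma$, we have $H-H_\sigma=(q_\sigma/\phi_\theta)^2S_\nu$.

{\rm (b)} There is a fixed point $\sigma^*$ of $T$ such that $\eps_r=\|S_{\nu^*}\|$ with $\nu^*=\beta_{\sigma^*}^2\mu$.
\end{lemma}

\begin{proof}
(a) Let $s>0$ and $a=q_\sigma(s)^2/\phi_\theta(s)^2$. Then $(\phi_\sigma(x)^2-a\,q_\theta(x)^2)/(s+x)$ is a polynomial in $x$ of degree less than $2r$. Its integral with respect to $w_\sigma$ is $H(s)-aS_\nu(s)$. The Gauss rule is exact for it and gives $H_\sigma(s)$.

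(b) Since $H$ is not rational of degree at most $r$, the infimum $\eps_r$ is attained by a function $G=p/\phi$ of exact degree $r$ \cite{B86}. Here $\phi$ is real and monic, with zeros in the open left half-plane. As $p$ and $\phi$ are coprime, variation of their coefficients shows that $H-G$ is orthogonal to $p_1/\phi^2$ whenever $\deg p_1<2r$.

Let $q(s)=(-1)^r\phi(-s)$ and $F=q\,p_2/\phi^2$ with $p_2$ real and $\deg p_2<r$. The function $G(-s)F(s)$ is analytic for $\re s\ge0$ and is $O(s^{-2})$, so $F$ is orthogonal to $G$. Hence $F$ is orthogonal to $H$, which means $\int F\,d\mu=0$. Thus $q$ is the $r$th orthogonal polynomial of $\mu/\phi^2$, and its zeros form a fixed point $\sigma^*$.

Both $G$ and $H_{\sigma^*}$ lie in the span of the functions $1/(s+\sigma_j^*)$ and interpolate $H$ at all $\sigma^*_j$, the first by optimality and the second by (a). They therefore coincide. The claim follows from (a), because $|\beta_{\sigma^*}|=1$ on the imaginary axis.
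\end{proof}

\section{A robust bound for the number of steps}

\subsection{Quasi-optimality after logarithmically many steps}

Our main result is the following.

\begin{theorem}[Robust iteration bound]\label{thm:upper}
For every system as in Section~2 and all initial shifts $\sigma^0\in[1,\kappa]^r$, the iterates of IRKA satisfy
\[
\|H-H_k\|\le\chi^{13}\,\eps_r\qquad\text{for all }k\ge\min\{r^2,\;CL^2\log 2r\}.
\]
The constant $C$ is absolute. If $\sigma$ is a fixed point of $T$, then $\|H-H_\sigma\|\le\chi\,\eps_r$.
\end{theorem}

The factor in front of $\eps_r$ can be traded for a number of states that is independent of $r$.

\begin{corollary}\label{cor:order}
Let $j=\lceil 2L^2/3\rceil<r$. For $k$ as in Theorem~\ref{thm:upper}, we have $\|H-H_k\|\le\eps_{r-j}$.
\end{corollary}

\begin{remark}
A power of $\kappa$ is unavoidable. For $r=1$, $\kappa>2$ and $\mu=9\delta_1+\frac{(\kappa+2)^2}{\kappa-2}\delta_\kappa$, the shift $\sigma=2$ is a fixed point. Its error is at least $(\kappa-2)/\sqrt{2\kappa}$ by Lemma~\ref{lem:classical}(a) and \eqref{eq:hardy}, whereas $\eps_1\le9/\sqrt2$. So the factor $\chi$ for fixed points has the right order. We do not claim that the exponent $13$ is optimal.
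\end{remark}

\begin{remark}
No such bound holds for arbitrary starting values when there are several inputs. For $\bA=\bI\in\R^{2\times2}$, the input matrix $\bB=\mathrm{diag}(1,\delta)$ with $0<\delta<1$, and $r=1$, the second coordinate axis is a fixed point whose error is at least $\delta^{-2}\eps_1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:upper}: the error after a short step}

We introduce the quantity
\[
\eta(\sigma)=\|S_{\beta_\sigma^2\mu}\| .
\]
The first lemma is the stationary counterpart of the argument in \cite[Section~3.4]{CL}. There the comparison matrix is supplied by the projector-splitting integrator. Here it is the ADI iterate, as in \cite{DKS}. The relation between the $\Htwo$ norm and the energy norm is due to \cite{BB}; see also \cite{BR} for the link with alternating minimization.

\begin{lemma}\label{lem:bug}
For all $j\ge k\ge0$, we have $\|H-H_j\|\le\eta(\sigma^k)$.
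\end{lemma}

\begin{proof}
We use the inner product $\langle\bX,\bY\rangle_\bA=\tr\bY^\top(\bA\bX+\bX\bA)$. With $\bK$ from the basis update, $\bX_k=\bK\bV_k^\top$ is the orthogonal projection of $\bP$ onto the space of matrices $\bZ\bV_k^\top$. With the core matrix $\bS$ belonging to $\bV_k$, the matrix $\bY_k=\bV_k\bS\bV_k^\top$ is the projection onto a subspace of this space. Writing the $\Htwo$ inner products as integrals of impulse responses, we find
\[
\|H\|^2=b^\top\bP b=\|\bP\|_\bA^2,\quad
\langle H,H_k\rangle=b^\top\bK b_k=\|\bX_k\|_\bA^2,\quad
\|H_k\|^2=b_k^\top\bS b_k=\|\bY_k\|_\bA^2 .
\]
Since $\|\bY_k\|_\bA\le\|\bX_k\|_\bA$, this yields
\[
\|H-H_k\|^2\le\|\bP\|_\bA^2-\|\bX_k\|_\bA^2=\|\bP-\bX_k\|_\bA^2 .
\]
The transposed matrix $\bX_k^\top=\bV_k\bR^\top\bV_{k+1}^\top$ is admissible in the next step and has the same distance from $\bP$ as $\bX_k$. Hence $\|\bP-\bX_j\|_\bA\le\|\bP-\bX_k\|_\bA$ for $j\ge k$.

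It remains to find one good matrix of the form $\bZ\bV_k^\top$. With $\sigma=\sigma^k$, we take $\bX=\bP-\beta_\sigma(\bA)\bP\beta_\sigma(\bA)$. In an orthonormal eigenbasis of $\bA$, with eigenvalues $x_i$ and with coordinates $\hat b_i$ of $b$, the entries of $\bP$ are $\hat b_i\hat b_l/(x_i+x_l)$. The function
\[
\frac{\phi_\sigma(x)\phi_\sigma(y)-q_\sigma(x)q_\sigma(y)}{x+y}
\]
is a polynomial of degree less than $r$ in each variable. So the rows of $\bX$ lie in $\cV_\sigma$. Finally,
\[
\|\bP-\bX\|_\bA^2=\iint\frac{\beta_\sigma(x)^2\beta_\sigma(y)^2}{x+y}\,d\mu(x)\,d\mu(y)=\eta(\sigma)^2 .\qedhere
\]
\end{proof}

We next define the length of a step. For a real measure $\lambda$ of total mass zero with compact support in $(0,\infty)$, let
\begin{equation}\label{eq:norm}
\|\lambda\|_*^2=-\iint\log(x+y)\,d\lambda(x)\,d\lambda(y)
=\frac1\pi\int_{\re s>0}|S_\lambda(s)|^2\,d^2s ,
\end{equation}
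where $d^2s$ is the area element. Both expressions equal $\int_0^\infty(\int e^{-tx}d\lambda(x))^2\,dt/t$, by the formulas of Frullani and Plancherel, respectively. So \eqref{eq:norm} defines a norm with an inner product $\langle\cdot,\cdot\rangle_*$. For tuples we put $\delta_\sigma=\sum_j\delta_{\sigma_j}$ and
\[
d(\sigma,\theta)=\|\delta_\sigma-\delta_\theta\|_* .
\]
For points $x,y\in[1,\kappa]$ we have $\|\delta_x-\delta_y\|_*^2=\log\frac{(x+y)^2}{4xy}\le\ell$. Any two tuples in $[1,\kappa]^r$ thus have distance at most $r\sqrt\ell$.

\begin{lemma}\label{lem:short}
If $\theta=T(\sigma)$, then $\eta(\theta)\le\chi\exp\bigl(2\sqrt\ell\,d(\sigma,\theta)\bigr)\,\eps_r$.
\end{lemma}

\begin{proof}
Let $u=\log(\phi_\sigma/\phi_\theta)$ and $\nu=q_\theta^2w_\sigma$, so that $\beta_\theta^2\mu=e^{2u}\nu$. We write $q_*$ and $\phi_*$ for the polynomials belonging to $\sigma^*$ of Lemma~\ref{lem:classical}, and choose $s\in[1,\kappa]$ where $\phi_*/\phi_\sigma$ is maximal.

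With $a=\phi_*(s)/\phi_\theta(s)$, we have $q_*(x)=a\,q_\theta(x)+(x+s)p(x)$ with $\deg p<r$. By \eqref{eq:orth} and the choice of $s$,
\[
a^2S_\nu(s)\le\int\frac{q_*(x)^2}{x+s}\,dw_\sigma(x)\le\frac{\phi_*(s)^2}{\phi_\sigma(s)^2}\,S_{\nu^*}(s).
\]
Together with \eqref{eq:hardy}, this gives $e^{2u(s)}S_\nu(s)\le S_{\nu^*}(s)\le\eps_r/\sqrt{2s}$. Since $x+s\le2\chi\sqrt{xs}$ on $[1,\kappa]$, we also obtain from \eqref{eq:hardy} that $\|S_\nu\|\le\chi\sqrt{2s}\,S_\nu(s)$. Hence,
\[
\eta(\theta)\le\max_{x\in[1,\kappa]}e^{2u(x)}\,\|S_\nu\|\le\chi\max_{x\in[1,\kappa]}e^{2(u(x)-u(s))}\,\eps_r .
\]
The result follows from $u(x)-u(s)=\langle\delta_x-\delta_s,\delta_\theta-\delta_\sigma\rangle_*\le\sqrt\ell\,d(\sigma,\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}: a potential for long steps}

Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$ for $x\in[1,\kappa]^r$, and let $M$ be the probability measure proportional to
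\[
\frac{\Delta(x)^2}{\prod_{i,j}(x_i+x_j)}\;d\mu(x_1)\cdots d\mu(x_r).
\]
We define the potential
\begin{equation}\label{eq:Psi}
\Psi(\sigma)=-\log\int e^{-d(x,\sigma)^2}\,dM(x),\qquad\text{so that}\qquad 0\le\Psi(\sigma)\le r^2\ell .
\end{equation}
The singular values of the system affect $M$, but not these bounds. By \eqref{eq:norm},
\[
e^{-d(x,\sigma)^2}=\frac{\prod_{i,j}(x_i+x_j)\,\prod_{i,j}(\sigma_i+\sigma_j)}{\prod_i\phi_\sigma(x_i)^2}.
\]
The probability measure $e^{\Psi(\sigma)-d(x,\sigma)^2}dM(x)$ is therefore proportional to $\Delta(x)^2\prod_i dw_\sigma(x_i)$. This is the orthogonal polynomial ensemble of $w_\sigma$. Denoting its expectation by $\E_\sigma$, we have
\begin{equation}\label{eq:tilt}
e^{\Psi(\sigma)}=\E_\sigma\,e^{d(x,\sigma)^2},\qquad
e^{\Psi(\sigma)-\Psi(\theta)}=\E_\sigma\,e^{d(x,\sigma)^2-d(x,\theta)^2}.
\end{equation}

We will use the standard determinantal form of the ensemble. Let $f_1,\dots,f_r$ be an orthonormal basis of the polynomials of degree less than $r$ in $L^2(w_\sigma)$. Let $\bF$ be the matrix with entries $w_\sigma(\{x\})^{1/2}f_j(x)$, whose rows are indexed by the support of $\mu$. Then $\bF^\top\bF=\bI$. By the Cauchy--Binet formula, a set $X$ of $r$ points has probability $(\det\bF_X)^2$, where $\bF_X$ consists of the rows in $X$. Consequently, $\E_\sigma\delta_x=(\sum_jf_j^2)\,w_\sigma$.

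The next proof combines the convexity argument for the mean shift iteration \cite{CM} with a finite-rank comparison of the mean density and the zeros, an idea found in \cite{Si}.

\begin{lemma}[Descent]\label{lem:descent}
If $\theta=T(\sigma)$ and $d=d(\sigma,\theta)$, then $\Psi(\sigma)-\Psi(\theta)\ge d^2-2\sqrt\ell\,d$.
\end{lemma}

\begin{proof}
Let $\lambda=\E_\sigma\delta_x-\delta_\theta$. Jensen's inequality in \eqref{eq:tilt} gives
\[
\Psi(\sigma)-\Psi(\theta)\ge d^2+2\langle\delta_\theta-\delta_\sigma,\lambda\rangle_* .
\]
So it suffices to show $\|\lambda\|_*\le\sqrt\ell$.

In $L^2(w_\sigma)$, let $J$ be the multiplication by $x$ and $\Pi$ the orthogonal projection onto the polynomials of degree less than $r$. Let $J_r=\Pi J\Pi$ on the range of $\Pi$. For $\re s>0$, the number $S_\lambda(s)$ is the trace of
\begin{equation}\label{eq:rankone}
\Pi(J+s)^{-1}\Pi-(J_r+s)^{-1}=-(J_r+s)^{-1}\,\Pi J(I-\Pi)\,(J+s)^{-1}\Pi .
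\end{equation}
Since $\Pi J(I-\Pi)$ has rank at most one, $|S_\lambda(s)|$ is bounded by the operator norm of \eqref{eq:rankone}.

Put $z_x=1/(x+s)$. For $1<x<\kappa$, the quotient
\[
\frac{z_x-z_1}{z_x-z_\kappa}=\frac{1-x}{\kappa-x}\cdot\frac{\kappa+s}{1+s}
\]
has negative real part, and so $z_x$ lies in the disc with diameter $[z_1,z_\kappa]$. The operators $J$ and $J_r$ are self-adjoint with spectrum in $[1,\kappa]$. Hence each of the two terms on the left of \eqref{eq:rankone} differs from $\frac12(z_1+z_\kappa)\Pi$ by at most $\frac12|z_1-z_\kappa|$ in norm. We obtain $|S_\lambda(s)|\le|S_{\delta_1-\delta_\kappa}(s)|$, and \eqref{eq:norm} yields $\|\lambda\|_*\le\|\delta_1-\delta_\kappa\|_*=\sqrt\ell$.
\end{proof}

To obtain a geometric decrease, we need to bound $\Psi(\sigma)$ by the length of the step. In view of \eqref{eq:tilt}, this calls for an exponential moment of $d(x,\theta)^2$ with a coefficient \emph{larger than one}. Concentration inequalities for general orthogonal polynomial ensembles are given in \cite{BD}, but here the precise coefficient matters. We first bound $d(x,\theta)^2$ by a quadratic form whose exponential can be absorbed into a determinant. Let
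\[
y(x)=\frac{x-1/2}{2\kappa-x},\qquad t(x)=\log y(x)\in[-L,0]\qquad\text{for }x\in[1,\kappa],
\]
and define
\[
Q(\lambda)=\iint\log\frac{\cosh\frac12(t(x)-t(x'))}{\cosh(t(x)-t(x'))}\,d\lambda(x)\,d\lambda(x'),
\qquad\gamma=\frac1{L(L+1)} .
\]

\begin{lemma}\label{lem:gap}
Every real measure $\lambda$ on $[1,\kappa]$ of total mass zero satisfies $Q(\lambda)\ge(1+\gamma)\|\lambda\|_*^2$.
\end{lemma}

\begin{proof}
Let $\lambda_1$ and $\lambda_2$ be the images of $\lambda$ under $y$ and $y^2$. As the total mass is zero, $Q(\lambda)=\|\lambda_2\|_*^2-\|\lambda_1\|_*^2$. For $\zeta=e^{\tau+i\alpha}$ with $|\alpha|<\pi/2$, we put $Z(\tau,\alpha)=\zeta S_{\lambda_1}(\zeta)$. This is a convolution with the logistic function, whose derivative has the Fourier transform $\pi\xi/\sinh\pi\xi$. With $\hat\lambda(\xi)=\int e^{-i\xi t(x)}d\lambda(x)$, the Fourier transform of $Z$ with respect to $\tau$ is therefore $-i\pi e^{-\alpha\xi}\hat\lambda(\xi)/\sinh\pi\xi$. By \eqref{eq:norm} and Plancherel's formula,
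\[
\|\lambda_1\|_*^2=\frac1\pi\iint|Z|^2\,d\tau\,d\alpha=\int_\R\frac{|\hat\lambda(\xi)|^2}{2\xi\sinh\pi\xi}\,d\xi .
\]
Replacing $t$ by $2t$ gives the same integral for $\|\lambda_2\|_*^2$, with $\sinh(\pi\xi/2)$ in the denominator. Since $2\cosh(\pi\xi/2)-1\ge1+\xi^2$, we find
\begin{equation}\label{eq:Qlow}
Q(\lambda)=\int_\R\frac{(2\cosh(\pi\xi/2)-1)\,|\hat\lambda(\xi)|^2}{2\xi\sinh\pi\xi}\,d\xi
\ge\frac1\pi\iint\bigl(|Z|^2+|\partial_\tau Z|^2\bigr)\,d\tau\,d\alpha .
\end{equation}

The map $\zeta=(s+1/2)/(s+2\kappa)$ takes the right half-plane onto the disc with diameter $[e^{-L},1]$. It satisfies
\[
\zeta+y(x)=\frac{(2\kappa-1/2)(s+x)}{(s+2\kappa)(2\kappa-x)},
\]
and so $S_{\lambda_1}(\zeta)\,d\zeta=S_\lambda(s)\,ds$. Changing variables in \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:dup}
\|\lambda\|_*^2\le\frac1\pi\int_{-\pi/2}^{\pi/2}\int_{-L}^0|Z|^2\,d\tau\,d\alpha .
\end{equation}

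Every $f\in H^1(\R)$ satisfies $|f(0)|^2\le\int_0^\infty(|f|^2+|f'|^2)$. For $-L\le\tau\le0$, the Cauchy--Schwarz inequality gives $|f(\tau)|^2\le(1+L)\bigl(|f(0)|^2+\int_{-L}^0|f'|^2\bigr)$. Hence,
\[
(1+\gamma)\int_{-L}^0|f|^2\le\int_\R\bigl(|f|^2+|f'|^2\bigr).
\]
We apply this to $Z(\cdot,\alpha)$, integrate over $\alpha$, and use \eqref{eq:Qlow} and \eqref{eq:dup}.
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
If $\theta=T(\sigma)$, then
\[
\log\E_\sigma\exp\bigl((1+\gamma)\,d(x,\theta)^2\bigr)\le CL^3 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}, it suffices to bound $\E_\sigma\exp Q(\delta_x-\delta_\theta)$. We proceed in four steps.

(a) \emph{Choice of the basis.} Let $q$ be $q_\theta$ normalized in $L^2(w_\sigma)$. The polynomials $q/(x-\theta_j)$ are mutually orthogonal by \eqref{eq:orth}, and we normalize them to $f_j=a_jq/(x-\theta_j)$. Then $a_j=\int f_j\,xq\,dw_\sigma$, and Bessel's inequality gives $\sum_ja_j^2\le\kappa^2$. With
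\[
v(x)=\Bigl(\frac1{x-1/2}+\frac1{2\kappa-x}\Bigr)^{1/2}\le\sqrt3 ,
\]
a direct calculation shows $2\sinh\frac12(t(x)-t(x'))=(x-x')\,v(x)v(x')$. Setting $h=vq$, $c_j=a_jv(\theta_j)$ and $s_j=t(\theta_j)$, we thus have
\begin{equation}\label{eq:fj}
f_j(x)=\frac{h(x)\,c_j}{2\sinh\frac12(t(x)-s_j)},\qquad
\int h^2\,dw_\sigma\le3,\qquad\sum_jc_j^2\le3\kappa^2 .
\end{equation}
For $x,x'$ in the support of $\mu$, we write $h_x=w_\sigma(\{x\})^{1/2}h(x)$ and define matrices by
\[
\bC_{xx'}=h_xh_{x'}\sech(t(x)-t(x')),\qquad
\bD_{ij}=c_ic_j\sech(s_i-s_j),\qquad
\bG_{xj}=\frac{h_xc_j}{\sinh(t(x)-s_j)} .
\]
Since $h(\theta_j)=0$, the quotients extend continuously to $x=\theta_j$. The matrices $\bC$ and $\bD$ are positive semidefinite, because $\sech$ has a positive Fourier transform.

(b) \emph{A determinant identity.} We use Cauchy's determinant in the two forms
\[
\det\Bigl[\frac1{2\sinh\frac12(t_i-s_j)}\Bigr]^2
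=\frac{\prod_{i<j}\bigl(2\sinh\frac12(t_i-t_j)\bigr)^2\bigl(2\sinh\frac12(s_i-s_j)\bigr)^2}
{\prod_{i,j}\bigl(2\sinh\frac12(t_i-s_j)\bigr)^2}
\]
and $\det[\sech(z_i-z_j)]=\prod_{i<j}\tanh^2(z_i-z_j)$. In the second we insert the $2r$ points $t_j$ and $s_j+\mathrm i\pi/2$ and conjugate the matrix by $\mathrm{diag}(\bI,\mathrm i\bI)$. This gives
\[
\det\begin{bmatrix}\sech(t_i-t_j)&1/\sinh(t_i-s_j)\\ 1/\sinh(s_i-t_j)&\sech(s_i-s_j)\end{bmatrix}
=\frac{\prod_{i<j}\tanh^2(t_i-t_j)\tanh^2(s_i-s_j)}{\prod_{i,j}\tanh^2(t_i-s_j)} .
\]
Let $t_i=t(x_i)$ for a set $X=\{x_1,\dots,x_r\}$. Since $\tanh t=2\sinh(t/2)\cdot\cosh(t/2)/\cosh t$, the right-hand side equals that of the first formula times $\exp Q(\delta_x-\delta_\theta)$. Multiplying by $\prod_ih_{x_i}^2\prod_jc_j^2$ and using \eqref{eq:fj}, we arrive at
\begin{equation}\label{eq:det}
(\det\bF_X)^2\,e^{Q(\delta_x-\delta_\theta)}
=\det\begin{bmatrix}\bC_{XX}&\bG_X\\-\bG_X^\top&\bD\end{bmatrix}.
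\end{equation}
By continuity, this also holds when some $x_i$ equals some $\theta_j$.

(c) \emph{Summation.} The expectation to be bounded is the sum of \eqref{eq:det} over all sets $X$ of $r$ points. The determinant on the right is nonnegative for sets $X$ of any size, because the symmetric part of the matrix is positive semidefinite. We may therefore sum over all subsets of the support. The expansion in principal minors then gives
\begin{align*}
\E_\sigma\,e^{Q(\delta_x-\delta_\theta)}
&\le\det\begin{bmatrix}\bI+\bC&\bG\\-\bG^\top&\bD\end{bmatrix}
=\det(\bI+\bC)\,\det\bigl(\bD+\bG^\top(\bI+\bC)^{-1}\bG\bigr)\\
&\le\det(\bI+\bC)\,\det(\bD+\bG^\top\bG).
\end{align*}
With $\bE=\bG-\bF$ and $\bF^\top\bF=\bI$, we have
\[
\bD+\bG^\top\bG=\bI+\bM,\qquad\bM=\bD+\bF^\top\bE+\bE^\top\bF+\bE^\top\bE .
\]

(d) \emph{Singular values.} Each of $\bC$, $\bD$ and $\bE$ has entries of the form $g(t-t')$ with $t,t'\in[-L,0]$, scaled on the left and on the right by one of the vectors $(h_x)$ and $(c_j)$. Here
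\[
g(z)=\sech z\qquad\text{or}\qquad g(z)=\frac1{\sinh z}-\frac1{2\sinh(z/2)} .
\]
Both functions are analytic and bounded for $|\im z|\le1$. We divide $[-L,0]$ into $\lceil L\rceil$ intervals of length at most one. On each of them, we replace $g(t-t')$ by the first $m\ge0$ terms of its Taylor expansion in $t$ about the midpoint. The resulting kernel has rank at most $m\lceil L\rceil$, and the pointwise error is at most $C2^{-m}$.

By the bounds in \eqref{eq:fj}, each of the three matrices is thus within $C\kappa^22^{-m}$ of a matrix of rank at most $m\lceil L\rceil$, in the Frobenius norm. For both $\bC$ and $\bM$, the singular value with index $4m\lceil L\rceil+1$ is consequently at most $C\kappa^42^{-m}$. We conclude that
\[
\log\det(\bI+\bC)+\log\det(\bI+\bM)\le8\lceil L\rceil\sum_{m\ge0}\log\bigl(1+C\kappa^42^{-m}\bigr)\le CL^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
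Let $d_k=d(\sigma^k,\sigma^{k+1})$ and $\Psi_k=\Psi(\sigma^k)$. The triangle inequality gives
\[
d(x,\sigma^k)^2\le(1+\gamma)\,d(x,\sigma^{k+1})^2+(1+\gamma^{-1})\,d_k^2 .
\]
From \eqref{eq:tilt} and Lemma~\ref{lem:conc} we therefore obtain
\begin{equation}\label{eq:PL}
\Psi_k\le CL^2\,(d_k^2+L).
\end{equation}
Call step $k$ long if $d_k>3\sqrt\ell$. For a long step, Lemma~\ref{lem:descent} yields $\Psi_k-\Psi_{k+1}\ge d_k^2/3>3\ell$. Since $\ell\ge cL$, we then also have from \eqref{eq:PL} that
\[
\Psi_{k+1}\le(1-cL^{-2})\,\Psi_k .
\]

Let $k_0$ be the index of the first step that is not long. It exists and satisfies $k_0<r^2/3$ by \eqref{eq:Psi}. If $k_0\ge1$, then moreover
\[
3\ell<\Psi_{k_0-1}\le(1-cL^{-2})^{k_0-1}\,r^2\ell .
\]
In all cases, $k_0+1\le\min\{r^2,CL^2\log 2r\}$. For $k\ge k_0+1$, Lemmas~\ref{lem:bug} and~\ref{lem:short} give
\[
\|H-H_k\|\le\eta(\sigma^{k_0+1})\le\chi\,e^{6\ell}\,\eps_r=\chi^{13}\eps_r .
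\]
For a fixed point, the same two lemmas apply with a step of length zero.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:order}}

By Zolotarev's theorem, in the form given in \cite[Section~3]{BT}, there is a tuple $z\in[1,\kappa]^j$ such that $\beta_z^2\le4e^{-\pi^2j/L}$ on $[1,\kappa]$. Let $\sigma$ be the union of $z$ and the tuple $\sigma^*$ of Lemma~\ref{lem:classical} for the order $r-j$. By Lemma~\ref{lem:bug} and \eqref{eq:hardy},
\[
\eps_r\le\|H-H_\sigma\|\le\eta(\sigma)\le4e^{-\pi^2j/L}\,\eps_{r-j}.
\]
Since $4\chi^{13}\le e^{13L/2}$ and $2\pi^2/3>13/2$, we have $\chi^{13}\eps_r\le\eps_{r-j}$. The result now follows from Theorem~\ref{thm:upper}.\qed

\section{A matching lower bound}

\subsection{Slow convergence for the Chebyshev measure}

Both the factor $L^2$ and the factor $\log r$ in Theorem~\ref{thm:upper} are needed.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $\kappa\ge2$, $r\ge1$ and $N\ge1$, there is a system as in Section~2 such that IRKA with $\sigma^0=(1,\dots,1)$ satisfies
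\[
\|H-H_k\|\ge\exp\Bigl(\frac{c\,r}{L}\,e^{-Ck/L^2}-CL\Bigr)\,\eps_r\qquad\text{for }0\le k\le N .
\]
\end{theorem}

For any $p\ge0$, the bound $\|H-H_k\|\le\kappa^p\eps_r$ can therefore hold for all systems and initial shifts only if
\[
k\ge cL^2\log\frac{r}{C(p+1)L^2}.
\]
For $p=13/2$ and $r\ge CL^3$, the worst-case number of steps is thus of the exact order $L^2\log r$.

\subsection{Proof of Theorem~\ref{thm:lower}}

We take the Chebyshev measure $d\mu=dx/\bigl(\pi\sqrt{(x-1)(\kappa-x)}\bigr)$ and pass to a finite system at the end. Let $\rho$ be the conformal map from the complement of $[1,\kappa]$ in the Riemann sphere onto the unit disc that is given by
\[
z=\tfrac12(\kappa+1)-\tfrac14(\kappa-1)(\rho+1/\rho).
\]
For $\sigma\in[1,\kappa]^r$, we put $\rho_j=\rho(-\sigma_j)\in(0,1)$ and $B=\prod_j(\rho-\rho_j)/(1-\rho_j\rho)$. The orthogonal polynomials of $w_\sigma$ are of Bernstein--Szeg\H o type \cite[Section~2.6]{Sz}: for $\theta=T(\sigma)$, there is a real $a\ne0$ such that
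\begin{equation}\label{eq:BS}
q_\theta/\phi_\sigma=\tfrac12a\,(B+1/B).
\end{equation}
Indeed, $z+\sigma_j$ is a constant multiple of $(1-\rho_j\rho)(1-\rho_j/\rho)$, so that $\phi_\sigma(B+1/B)$ is a polynomial in $z$ of exact degree $r$. On the unit circle, $\frac12(B+1/B)=\re B$, and $\mu$ corresponds to normalized arc length. For $\deg p<r$, the function $Bp/\phi_\sigma$ is analytic in the closed disc and vanishes at $\rho=0$. Its mean over the circle is therefore zero, which gives \eqref{eq:orth}. We also see that the measure $\nu=q_\theta^2w_\sigma$ has the mass
\begin{equation}\label{eq:mass}
a^2\int(\re B)^2d\mu=\tfrac12a^2\Bigl(1+\prod_j\rho_j^2\Bigr)\in[\tfrac12a^2,\,a^2].
\end{equation}

We need a second classical conformal map. A multiple of $\int dz/\sqrt{(z^2-1)(\kappa^2-z^2)}$ maps the sphere without the slits $[1,\kappa]$ and $[-\kappa,-1]$ onto a cylinder with coordinates $0<\tau<W$ and $\vartheta\in\R/2\pi\mathbb Z$. The two slits correspond to $\tau=0$ and $\tau=W$, and the imaginary axis to $\tau=W/2$. For $x\in[1,\kappa]$, both $x$ and $-x$ have the angles $\pm\vartheta(x)$ on the two sides of their slit, where $\vartheta(x)$ increases from $0$ to $\pi$. In terms of complete elliptic integrals with modulus $1/\kappa$, the length is $W=2\pi K/K'$. Hence,
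\begin{equation}\label{eq:W}
c/L\le W\le C/L .
\end{equation}
We measure the imbalance of the shifts by
\[
m(\sigma)=\sum_j\cos\vartheta(\sigma_j).
\]
The following two lemmas show that it decays slowly and that it forces a large error.

\begin{lemma}\label{lem:slow}
We have $m(T(\sigma))\ge m(\sigma)/\cosh W-1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the sum of the harmonic measures of the complement of $[1,\kappa]$ at the points $-\sigma_j$. On the upper unit semicircle, the derivative of $\arg B$ is the sum of the Poisson kernels at the points $\rho_j$. So $\arg B=\pi\,\Omega([1,x])$ at the point that corresponds to $x$. By \eqref{eq:BS}, the zeros $\theta_i$ are the points where $\Omega([1,x])=i-\frac12$. The distribution functions of $\delta_\theta$ and $\Omega$ thus differ by at most $\frac12$. As $\cos\vartheta(x)$ has total variation $2$, we obtain
\[
m(\theta)\ge\int\cos\vartheta\,d\Omega-1 .
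\]
The function $\cos\vartheta\,\cosh(W-\tau)/\cosh W$ is bounded, harmonic and even in $\vartheta$, and its normal derivative vanishes at $\tau=W$. It therefore extends harmonically across $[-\kappa,-1]$. Its boundary values on $[1,\kappa]$ are $\cos\vartheta$, and evaluation at the points $-\sigma_j$ gives $\int\cos\vartheta\,d\Omega=m(\sigma)/\cosh W$.
\end{proof}

\begin{lemma}\label{lem:large}
With $W_1=\tanh W-\tanh(W/2)$, we have
\[
\|H-H_\sigma\|\ge\frac1{16\kappa}\,e^{2W_1m(\sigma)}\,\eps_r .
\]
\end{lemma}

\begin{proof}
Let $G_{W/2}$ be the Green function of the right half-plane and $G_W$ that of the complement of $[-\kappa,-1]$. For $s\in[1,\kappa]$, with $B$ evaluated at $z=-s$, where it is real,
\[
-\log|\beta_\sigma(s)|=\sum_jG_{W/2}(s,\sigma_j),\qquad-\log|B|=\sum_jG_W(s,\sigma_j).
\]
Let $\theta=T(\sigma)$ and $u=\log(\phi_\sigma/\phi_\theta)$. Formula \eqref{eq:BS} at $z=-s$ reads $e^{-u(s)}=|a|\,|\beta_\sigma(s)|\,(1+B^2)/(2|B|)$. Hence,
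\begin{equation}\label{eq:U}
e^{U(s)}\le|a|\,e^{u(s)}\le2e^{U(s)}\qquad\text{with}\quad U(s)=\sum_j(G_{W/2}-G_W)(s,\sigma_j).
\end{equation}

For $\alpha\in\{0,1\}$, consider the probability measure $d\pi_\alpha=(1-\alpha\cos\vartheta)\,d\vartheta/\pi$ on $[1,\kappa]$. For $D\in\{W/2,W\}$, its Green potential with respect to $G_D$ is
\[
D-\tau-\alpha\cos\vartheta\;\frac{\sinh(D-\tau)}{\cosh D}.
\]
Indeed, this function is harmonic for $0<\tau<D$ and vanishes at $\tau=D$. It is continuous across $[1,\kappa]$, and its flux from the two sides of this slit adds up to $2\pi\,d\pi_\alpha$. Evaluating it at the points $\sigma_j$, where $\tau=0$, we find
\begin{equation}\label{eq:mean}
\int U\,d\pi_\alpha=-\tfrac12rW+\alpha\,W_1m(\sigma).
\end{equation}

For the optimal tuple $\sigma^*$ we have $u=0$. So \eqref{eq:U} and \eqref{eq:mean} with $\alpha=0$ show that its constant $a_*$ satisfies $|a_*|\le2e^{-rW/2}$. By Lemma~\ref{lem:classical}(b), \eqref{eq:hardy} and \eqref{eq:mass},
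\[
\eps_r\le a_*^2\le4e^{-rW}.
\]
For a general tuple $\sigma$, formula \eqref{eq:mean} with $\alpha=1$ provides a point $s\in[1,\kappa]$ with $U(s)\ge-\frac12rW+W_1m(\sigma)$. Since $|q_\sigma|=|\phi_\sigma|$ on the imaginary axis, Lemma~\ref{lem:classical}(a), \eqref{eq:hardy}, \eqref{eq:mass} and \eqref{eq:U} give
\[
\|H-H_\sigma\|=\|(\phi_\sigma/\phi_\theta)^2S_\nu\|\ge e^{2u(s)}S_\nu(s)\ge\frac{a^2e^{2u(s)}}{4\kappa}
\ge\frac{e^{-rW+2W_1m(\sigma)}}{4\kappa}.
\]
The last two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $m(\sigma^0)=r$. Lemma~\ref{lem:slow} and \eqref{eq:W} imply
\[
m(\sigma^k)\ge\frac{r}{\cosh^kW}-\frac1{1-\sech W}\ge r\,e^{-Ck/L^2}-CL^2 .
\]
Since $c/L\le W_1\le C/L$, Lemma~\ref{lem:large} gives the stated bound for the Chebyshev measure.

Now let $\mu_n$ be the $n$-point Gauss rule of $\mu$, which is the spectral measure of a system of dimension $n$. As $n\to\infty$, these measures converge weakly to $\mu$. Their transfer functions converge to $H$ in $\Htwo$, because the kernel $1/(x+y)$ is continuous on $[1,\kappa]^2$. Hence their best errors converge to $\eps_r>0$. Gauss nodes and weights depend continuously on the moments, and so, by induction on $k$, also $\sigma^k$ and $H_k$ converge for each $k\le N$. For sufficiently large $n$, the bound thus holds up to a factor $2$, which is absorbed in the term $CL$.
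\end{proof}

\end{document}
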